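\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf Standing waves and a gap to capacity for convolutional LDPC ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudekar, Richardson and Urbanke conjectured that the spatially coupled
$(\ell,r,L)$ ensemble achieves the capacity of the binary erasure channel under
belief propagation. We disprove this conjecture at every rate. For the
large-degree limit of density evolution we construct a standing wave that solves
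the lattice equation at every real phase, with a load that is a periodic function
of the phase. Comparison with this wave shows that, at design rate $R$, the
threshold converges to $\theta(1-R)$, where $\theta$ is the minimum of the
periodic function. An explicit lower solution then gives
$\theta\le 1-4\cdot10^{-6}$. The same constant governs protograph chains of high
rate and the peeling of fuse hypergraphs.
\end{abstract}

{\bf Key words:} Monotone recursions, standing waves, propagation failure,
spatial coupling, LDPC codes, belief propagation.

\smallskip

{\bf AMS Subject Classification:} 37C65, 37L60, 94B35, 94B70

\section{Introduction}

A spatially coupled code is a chain of sparse-graph codes in which decoding
starts at the ends and moves inward as a front. The construction goes back to the
convolutional low-density parity-check (LDPC) codes of Felstr\"om and Zigangirov
\cite{FZ}. Lentmaier, Sridharan, Costello and Zigangirov \cite{LSCZ} computed
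belief propagation (BP) thresholds of terminated chains and found them very close
to the Shannon limit. Lentmaier and Fettweis \cite{LF} conjectured that such
thresholds equal the maximum a posteriori (MAP) thresholds of the uncoupled
codes. Further computations may be found in \cite{MLC}, and a recent survey in
\cite{Q}.

Kudekar, Richardson and Urbanke \cite{KRU} introduced two ensembles with variable
degree $\ell$ and check degree $r$. In the $(\ell,r,L)$ ensemble, which is the
one close to the original construction, each variable node sends exactly one edge
to each of $\ell$ consecutive positions. In the $(\ell,r,L,w)$ ensemble the edges
are scattered at random over $w$ positions. They proved that the second ensemble
achieves the capacity of the binary erasure channel (BEC) when $L$, $w$ and the
degrees tend to infinity in this order. This theorem was later extended to
symmetric channels, irregular codes and general scalar recursions
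\cite{KRU13,KRU15,KYMP,YJNP}. All these proofs let $w$ grow at fixed degrees, so
that the lattice of positions approaches a continuum. They do not apply to the
first ensemble, whose coupling width equals its degree.

For the $(\ell,r,L)$ ensemble it is conjectured in \cite[Section II]{KRU} that
it ``is capable of achieving capacity''. The obstacle is described in
\cite[Section III]{KRU}. The computed curve of fixed points has small
oscillations, called wiggles, of width about $10^{-7}$ for $(\ell,r)=(3,6)$. They
are reported there to tend to zero empirically as $\ell$ grows. This leaves two
questions, which to our knowledge have remained open. Does the BP threshold have
a limit as the degrees grow at a fixed design rate $R=1-\ell/r$? Is that limit
the Shannon limit $1-R$? We show that the answers are yes and no, respectively:
\begin{equation}\label{main}
\lim_{\ell\to\infty}\ \lim_{L\to\infty}\eps^{\rm BP}(\ell,r,L)=\theta\,(1-R),
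\qquad 0<\theta\le 1-4\cdot10^{-6},
\end{equation}
where the constant $\theta$ does not depend on $R$.

Our approach comes from the work of Fang, Yu and Zhao \cite{FYZ} on periodic
monotone semiflows. Following Weinberger \cite{W}, they extend a monotone map on
a lattice to the real line. They then construct a wave in a strong sense, that
is, a single profile that solves the lattice equation for every real value of the
phase. Such a profile can be moved by any amount, and not only by integers. Their
systems are monostable. Ours is bistable, and its fronts may be pinned by the
lattice, as in Keener's work \cite{K} on propagation failure. We retain a
continuous profile valid at all phases by allowing the channel parameter to depend
on the phase. Put
\begin{equation}
s(z):=-z\ln(1-z),\qquad 0\le z<1.
\end{equation}
This is an increasing homeomorphism onto $[0,\infty)$.

\begin{definition}\label{def-wave}
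An increasing sequence $(z_j)_{j\in\Z}$ in $(0,1)$, with limits $0$ at $-\infty$
and $1$ at $+\infty$, is a front of load $t$ if
\begin{equation}\label{front}
s(z_j)=t\sum_{i\le j}P_i\quad\text{for all }j\in\Z,
\qquad\text{where } P_i:=\prod_{m\ge i}z_m .
\end{equation}
A standing wave in the strong sense is a pair of continuous functions
$Z:\R\to(0,1)$ and $\Theta:\R\to(0,\infty)$ such that $\Theta$ is $1$-periodic
and, for every $y\in\R$, the sequence $(Z(j+y))_{j\in\Z}$ is a front of load
$\Theta(y)$.
\end{definition}

Equation \eqref{front} is the large-degree form of the fixed point equation of
density evolution. The load is $t=\eps/(1-R)$, where $\eps$ is the erasure
probability, so capacity corresponds to $t=1$. Families of fixed points with a
varying channel parameter were traced numerically in \cite{KRU}, and $\Theta$ is
the large-degree counterpart of the wiggles seen there.

The proof of \eqref{main} has four steps: (1) construct a standing wave
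$(Z,\Theta)$ in the strong sense and set $\theta=\min\Theta$; (2) for $t<\theta$,
use all its phases to build a traveling upper solution for large finite degrees;
(3) for $t>\theta$, use the worst phase to build a stationary lower solution;
(4) exhibit an explicit lower solution with load less than one. The last step
reduces to sixteen numerical inequalities, which are displayed in Table
\ref{table}.

Section 2 carries out these steps for a monotone lattice recursion. In Section 3
we apply the result to the $(\ell,r,L)$ ensemble as generally defined in
\cite{KRU}, to its protograph variant, and to fuse hypergraphs. For the
protograph variant we obtain a gap to capacity only at high rates.

\section{A monotone lattice recursion}

In this section we determine the large-degree limit of the critical load for the
recursion underlying all three models.

\subsection{Preliminaries}

Let $\ell\ge3$ and $L\ge1$ be integers, let
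$r\in\{\ell,\ell+1,\dots\}\cup\{\infty\}$, and let $t>0$. Intervals of indices
are understood as subsets of $\Z$, and $1/\infty=0$. For $u\ge0$ put
\[
\psi_r(u)=1-(1-u/r)_+^{\,r-1}\quad(r<\infty),\qquad \psi_\infty(u)=1-e^{-u}.
\]
These functions are non-decreasing. The inequalities
$e^{-x/(1-x)}\le1-x\le e^{-x}$ for $0\le x<1$, together with Bernoulli's
inequality, give
\begin{gather}
1-e^{-(1-1/r)u}\le\psi_r(u)\le u\qquad(u\ge0),\label{psi1}\\
\psi_r(u)\le 1-e^{-u/(1-K/r)}\qquad(0\le u\le K<r).\label{psi2}
\end{gather}
For $z\in[0,1]^\Z$ define
\begin{equation}\label{Q}
X_j(z)=\sum_{i=j-\ell+1}^{j}\ \prod_{\substack{i\le m\le i+\ell-1\\ m\ne j}}z_m,
\qquad Q[z]_j=\psi_r\big(tX_j(z)\big).
\end{equation}
Define $X^L$ and $Q^L$ in the same way, keeping only the terms with $i\in[1,L]$.
Both maps preserve order, and $Q^L\le Q^{L+1}\le Q$. The sequence $Q^L[z]$
vanishes outside $[1,L+\ell-1]$ and depends only on the entries of $z$ in this
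interval. We study
\begin{equation}\label{DE}
z^0\equiv1,\qquad z^{n+1}=Q^L[z^n].
\end{equation}
The sequence $z^n$ is non-increasing in $n$ and non-decreasing in $t$ and $L$.

\begin{definition}
A load $t$ is decodable if $z^n\to0$ as $n\to\infty$ for every $L$. The critical
load $t_{\ell,r}$ is the supremum of the decodable loads.
\end{definition}

Setting $\ell=r=\infty$ formally in $z=Q[z]$ gives \eqref{front}. We will not
need to justify this passage to the limit, since all comparisons below are made
at finite $\ell$.

\subsection{Standing waves}

With $S_j=s(z_j)$ and $A_j=S_j-S_{j-1}$, equation \eqref{front} leads to the
second order recurrence
\begin{equation}\label{rec}
A_{j+1}=A_j/z_j,\qquad S_{j+1}=S_j+A_{j+1},\qquad z_{j+1}=s^{-1}(S_{j+1}).
\end{equation}
We first construct its orbits that come from zero.

\begin{lemma}\label{tail}
Let $\delta=1/20$. For each $\rho\in(0,\delta]$ there is a front
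$(z_j(\rho))_{j\in\Z}$, of some load $T(\rho)>0$, with $z_0(\rho)=\rho$ and with
the following properties:
\begin{enumerate}
\item[(i)] $T$ and each $z_j$ are continuous in $\rho$.
\item[(ii)] For $j\ge0$ we have $z_{-j}(\rho)\le0.06^{\,j}$ and
$1-z_j(\rho)\le e^{-jA_0(\rho)}$, where $A_0$ is continuous and positive.
\item[(iii)] If $\rho'=z_{-1}(\rho)$, then $z_j(\rho')=z_{j-1}(\rho)$ for all
$j\in\Z$, and $T(\rho')=T(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the set of sequences $(z_j,q_j)_{j\le-1}$ in
$[0,\delta]\times[0,2\delta]$. It is complete for the norm
$\sup_j\max\{|z_j|,|q_j|/2\}$. Put $z_0=\rho$ and $D_j=1+z_j-q_j\ge0.9$, and define
a map by
\begin{equation}\label{contraction}
\tilde z_j=1-\exp\Big(-\frac{s(z_{j+1})}{D_j}\Big),\qquad
\tilde q_j=\frac{z_{j-1}}{D_{j-1}},\qquad j\le-1 .
\end{equation}
On $[0,\delta]$ we have $s(z)\le0.052z\le0.0026$ and $0\le s'(z)\le0.104$. Hence
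$\tilde z_j\le0.06z_{j+1}$ and $\tilde q_j\le\delta/0.9$, so the set is mapped into
itself. A perturbation of norm $h$ changes $D_j$ by at most $3h$. It therefore
changes $\tilde z_j$ and $\tilde q_j/2$ by at most
\[
\Big(\frac{0.104}{0.9}+\frac{3\cdot0.0026}{0.81}\Big)h\le0.13h
\quad\text{and}\quad
\frac12\Big(\frac1{0.9}+\frac{3\cdot0.05}{0.81}\Big)h\le0.7h,
\]
respectively. Thus \eqref{contraction} has a unique fixed point, which depends
continuously on $\rho$. It satisfies $0<z_j\le0.06z_{j+1}$ for $j\le-1$.

At the fixed point the first equation reads $S_{j+1}=D_jS_j/z_j$. The second then
gives $q_j=S_{j-1}/S_j$. It follows that
\[
S_{j+1}=S_j+\frac{S_j-S_{j-1}}{z_j},\qquad j\le-1,
\]
which is \eqref{rec}. We define $z_1,z_2,\dots$ by \eqref{rec}. Since $A_0>0$, the
$A_j$ are positive and increasing, and $S_j\ge jA_0$ for $j\ge0$. So $z_j$ is
increasing and $1-z_j=e^{-S_j/z_j}\le e^{-jA_0}$ for $j\ge0$. This proves (ii).

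By (ii), the products $P_i$ converge to positive limits, locally uniformly in
$\rho$. Hence $T:=A_0/P_0$ is continuous. The relation $A_i=z_iA_{i+1}$ gives
$A_i=TP_i$ for all $i$. Summing over $i\le j$ yields \eqref{front} with $t=T$.

Finally, $(z_{j-1},q_{j-1})_{j\le-1}$ is a fixed point of \eqref{contraction} for
the parameter $\rho'$. Uniqueness gives the first identity in (iii) for $j\le0$,
and \eqref{rec} extends it to all $j$. A translation does not change the load of a
front.
\end{proof}

\begin{theorem}\label{wave}
There is a standing wave $(Z,\Theta)$ in the strong sense such that
$Z(-\infty)=0$ and $1-Z(\xi)\le Ce^{-a\xi}$ for some constants $a,C>0$.
\end{theorem}

\begin{proof}
For $y\in[0,1]$ and $j\in\Z$ set
\[
\rho(y)=(1-y)z_{-1}(\delta)+y\delta,\qquad
Z(j+y)=z_j(\rho(y)),\qquad \Theta(j+y)=T(\rho(y)).
\]
By Lemma \ref{tail}(iii), the two values assigned at each integer agree. So $Z$
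and $\Theta$ are continuous by (i). The behavior at $\pm\infty$ follows from (ii),
because $\rho(y)$ stays in a compact subset of $(0,\delta]$.
\end{proof}

We fix this wave from now on, and define
\begin{equation}\label{theta}
\theta:=\min_{y\in\R}\Theta(y)>0,\qquad P(\xi):=\prod_{m\ge0}Z(\xi+m).
\end{equation}
The function $Z$ is uniformly continuous. The function $P$ is continuous and
positive, and $P(+\infty)=1$.

\subsection{Spreading and pinning}

If $t<\theta$, then every phase of $Z$ is a strict upper solution of the limiting
equation. After flattening both tails, we can convert this slack into a positive
speed that is uniform in the degrees.

\begin{lemma}\label{upper}
Let $0<t<\theta$. There are $\eta\in(0,1/4)$, $c>0$, an integer $\ell_0$ and a
continuous function $W:\R\to[\eta,1]$, equal to $\eta$ near $-\infty$ and to $1$
near $+\infty$, such that for all $r\ge\ell\ge\ell_0$,
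\begin{equation}\label{travel}
Q[W(\cdot+y)]_j\le W(j+y-c),\qquad \forall j\in\Z,\ y\in\R .
\end{equation}
\end{lemma}

\begin{proof}
For $\eta\in(0,1/4)$ put
\[
p_0=\inf\{P(\xi):Z(\xi)\ge\eta\},\qquad p_1=\inf\{P(\xi):Z(\xi)>1-2\eta\}.
\]
Both numbers lie in $(0,1]$, and $p_1\to1$ as $\eta\to0$. Fix $\eta$ so small that
\[
\gamma:=\frac{t(1+\eta)(1+3\eta)}{\theta p_1}<1 .
\]
Let $g:[0,1]\to[\eta,1]$ be the continuous function that equals $\max\{z,\eta\}$ on
$[0,1-2\eta]$, equals $1$ on $[1-\eta,1]$, and is affine in between. Then
$g(z)\ge\max\{z,\eta\}$ on $[0,1]$. We take $W=g\circ Z$.

Fix $y$, and write $z_j=Z(j+y)$, $w_j=W(j+y)$ and $P_j=P(j+y)$. Let $j_0$ be the
first index with $z_j\ge\eta$, and $j_1$ the first with $z_j>1-2\eta$. The set
$\{\xi:\eta\le Z(\xi)\le1-2\eta\}$ is bounded, so $0\le j_1-j_0\le N$ with $N$
independent of $y$. Choose $\ell_0\ge2N$ such that
$\ell\eta^{\ell/2-1}\le\eta p_0$ for all $\ell\ge\ell_0$.

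We estimate the terms of $X_j(w)$ in \eqref{Q}. If $i<j_0-\ell/2$, then more than
$\ell/2$ entries of $w$ in $[i,i+\ell-1]$ equal $\eta$. The terms with such $i$
therefore sum to at most
\begin{equation}\label{far}
\ell\eta^{\ell/2-1}\le\eta P_{j_0}.
\end{equation}
If $i\ge j_0-\ell/2$, then $[i,i+\ell-1]$ contains $[i,j_1-1]$. Moreover,
$w_m=z_m$ on $[j_0,j_1-1]$, and $P_m\ge p_1$ for $m\ge j_1$. Hence
\begin{equation}\label{near}
\prod_{m=i}^{i+\ell-1}w_m\le
\begin{cases}
P_i/p_1,& i\ge j_0,\\
\eta^{j_0-i}P_{j_0}/p_1,& j_0-\ell/2\le i<j_0.
\end{cases}
\end{equation}

Suppose that $j\ge j_0$. Since $z_j\le w_j$, it follows from \eqref{far},
\eqref{near} and \eqref{front} that
\[
z_jX_j(w)\le\frac1{p_1}\Big(\sum_{i=j_0}^jP_i+2\eta P_{j_0}\Big)+\eta P_{j_0}
\le\frac{1+3\eta}{p_1}\cdot\frac{s(z_j)}{\Theta(y)} .
\]
Suppose next that $j<j_0$. Then $w_j=\eta$, and so
\[
X_j(w)\le\frac{P_{j_0}}{(1-\eta)p_1}+\eta P_{j_0}\le\frac{1+3\eta}{p_1}P_{j_0}.
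\]
Equation \eqref{front} at the index $j_0-1$ gives
\[
\Theta(y)P_{j_0}=\frac{\Theta(y)P_{j_0-1}}{z_{j_0-1}}
\le-\ln(1-z_{j_0-1})\le-\ln(1-\eta).
\]
Put $v_j=\max\{z_j,\eta\}$. Since $\Theta(y)\ge\theta$, in both cases we obtain
\begin{equation}\label{slack}
(1+\eta)\,tX_j(w)\le-\gamma\ln(1-v_j).
\end{equation}

Let $K=\ln(2/\eta)$, and enlarge $\ell_0$ so that $1-K/\ell_0\ge1/(1+\eta)$. Set
\[
\kappa=\min\{(1-v)^\gamma-(1-v):\eta\le v\le1-\eta/2\}>0 .
\]
By uniform continuity there is $c>0$ such that $|W(\xi)-W(\xi-c)|\le\kappa$ and
$|Z(\xi)-Z(\xi-c)|\le\eta/2$ for all $\xi$. If $z_j>1-\eta/2$, then $W(j+y-c)=1$
and \eqref{travel} holds. Otherwise $tX_j(w)\le K$, and \eqref{psi2} and
\eqref{slack} give
\[
Q[w]_j\le1-(1-v_j)^\gamma\le v_j-\kappa\le w_j-\kappa\le W(j+y-c).
\]
None of the constants depends on $y$, $\ell$ or $r$.
\end{proof}

\begin{proposition}\label{spread}
Let $0<t<\theta$. There are $\ell_1$ and $C_1$ such that, for all
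$r\ge\ell\ge\ell_1$ and all $L$, the solution of \eqref{DE} satisfies
$\sup_jz_j^{n+m}\le2^{-m}$ whenever $n\ge C_1(L+\ell)$ and $m\ge0$. In particular,
$t$ is decodable.
\end{proposition}

\begin{proof}
Choose $y_0$ with $W=1$ on $[y_0,\infty)$. We apply \eqref{travel} at the
successive phases $y_0,\ y_0-c,\ y_0-2c,\dots$. Since $Q^L\le Q$ and $Q^L$ uses only
entries with $j\ge1$, induction gives
\[
z^n_j\le W(j+y_0-cn),\qquad j\ge1,\ n\ge0 .
\]
For $n\ge1$ the sequence $z^n$ vanishes outside $[1,L+\ell-1]$. Hence $z^n\le\eta$
for $n\ge C_1(L+\ell)$, with $C_1$ depending only on $W$ and $c$. Take
$\ell_1\ge\ell_0$ such that $t\ell\eta^{\ell-2}\le1/2$ for $\ell\ge\ell_1$. If
$z\le\mu\le\eta$, then \eqref{psi1} gives $Q^L[z]\le t\ell\mu^{\ell-1}\le\mu/2$, and
the assertion follows.
\end{proof}

The phases $y_0-cn$ are in general not integers. This is why the wave is needed in
the strong sense. We now turn to lower solutions.

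\begin{definition}
A barrier of load $\tau>0$ is a non-decreasing sequence $(\zeta_j)_{j\ge1}$ in
$(0,1)$ that tends to $1$ exponentially fast and satisfies
\begin{equation}\label{barrier}
s(\zeta_j)\le\tau\sum_{i=1}^j\ \prod_{m\ge i}\zeta_m,\qquad\forall j\ge1 .
\end{equation}
\end{definition}

\begin{lemma}\label{lower}
Let $(\zeta_j)$ be a barrier of load $\tau$. If
\begin{equation}\label{load}
t\ge\frac{\tau}{(1-1/r)\,\zeta_\ell^{\,\ell}},
\end{equation}
then the solution of \eqref{DE} does not tend to zero for any $L\ge3\ell$.
Consequently,
\[
\limsup_{\ell\to\infty}\ \sup_{r\ge\ell}t_{\ell,r}\le\tau .
\]
\end{lemma}

\begin{proof}
By monotonicity in $L$ we may take $L=3\ell$. Define
$z_j=\zeta_{\min\{j,\,\ell,\,4\ell-j\}}$ for $1\le j\le4\ell-1$, and $z_j=0$
otherwise. We claim that $Q^L[z]\ge z$.

Both $z$ and $Q^L$ are symmetric under $j\mapsto4\ell-j$, so it suffices to consider
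$1\le j\le2\ell$. For $1\le i\le2\ell$ put
\[
\Pi_i=\prod_{m=i}^{i+\ell-1}z_m=\prod_{m=i}^{i+\ell-1}\zeta_{\min\{m,\ell\}} .
\]
These numbers are non-decreasing in $i$, and
$\Pi_i\ge\zeta_\ell^{\,\ell}\prod_{m\ge i}\zeta_m$ for $i\le\ell$. By \eqref{barrier}
at the index $\min\{j,\ell\}$,
\[
z_jX^L_j(z)=\sum_{i=\max\{1,j-\ell+1\}}^{j}\Pi_i
\ \ge\sum_{i=1}^{\min\{j,\ell\}}\Pi_i\ \ge\ \frac{\zeta_\ell^{\,\ell}}{\tau}\,s(z_j).
\]
Together with \eqref{load}, this gives $(1-1/r)tX_j^L(z)\ge-\ln(1-z_j)$. The claim
now follows from \eqref{psi1}. By comparison, $z^n\ge z$ for all $n$. The last
assertion holds because $\zeta_\ell^{\,\ell}\to1$.
\end{proof}

We can now identify the limit of the critical loads.

\begin{theorem}\label{limit}
With $\theta$ given by \eqref{theta},
\[
\lim_{\ell\to\infty}\ \sup_{\ell\le r\le\infty}|t_{\ell,r}-\theta|=0 .
\]
\end{theorem}

\begin{proof}
Proposition \ref{spread} gives
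$\liminf_{\ell\to\infty}\inf_{r\ge\ell}t_{\ell,r}\ge\theta$. For the converse,
choose $y$ with $\Theta(y)=\theta$, and put $z_j=Z(j+y)$. Fix $J\in\Z$. For $i\le J$
we have $P_i=z_iP_{i+1}\le z_JP_{i+1}$. Hence, for $j>J$,
\[
\sum_{i\le J}P_i\le z_J\sum_{i\le j}P_i,\qquad\text{and so}\qquad
s(z_j)\le\frac{\theta}{1-z_J}\sum_{i=J+1}^jP_i .
\]
Thus $(z_{J+j})_{j\ge1}$ is a barrier of load $\theta/(1-z_J)$. We apply Lemma
\ref{lower} and let $J\to-\infty$.
\end{proof}

\subsection{An explicit barrier}

It remains to compare $\theta$ with $1$. The barrier below was obtained by following
an orbit of \eqref{rec} near the worst phase and rounding it down. Its verification
is independent of how it was found.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|l|l|l}
$j$ & $\zeta_j$ (exact) & $a_j$ (rounded) & $s(\zeta_j)\le$ & $a_1+\dots+a_j\ge$\\ \hline
1 & $6.5\cdot10^{-7}$ & $4.2250041\cdot10^{-13}$ & $4.225002\cdot10^{-13}$ & $4.225004\cdot10^{-13}$\\
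2 & $8.0606366\cdot10^{-4}$ & $6.5000064\cdot10^{-7}$ & $6.500007\cdot10^{-7}$ & $6.500010\cdot10^{-7}$\\
3 & $0.028206419$ & $8.0638871\cdot10^{-4}$ & $8.070382\cdot10^{-4}$ & $8.070387\cdot10^{-4}$\\
4 & $0.16405083$ & $0.028588837$ & $0.02939586$ & $0.02939587$\\
5 & $0.39943348$ & $0.17426816$ & $0.2036639$ & $0.2036640$\\
6 & $0.63498621$ & $0.43628832$ & $0.6399519$ & $0.6399523$\\
7 & $0.80690850$ & $0.68708315$ & $1.3270346$ & $1.3270355$\\
8 & $0.90898032$ & $0.85150069$ & $2.178535$ & $2.178536$\\
9 & $0.96091486$ & $0.93676472$ & $3.115299$ & $3.115300$\\
10 & $0.98431928$ & $0.97486755$ & $4.090165$ & $4.090168$\\
11 & $0.99397219$ & $0.99039770$ & $5.080562$ & $5.080566$\\
12 & $0.99773629$ & $0.99640384$ & $6.076963$ & $6.076970$\\
13 & $0.99915955$ & $0.99866452$ & $7.075622$ & $7.075634$\\
14 & $0.99968959$ & $0.99950456$ & $8.075110$ & $8.075139$\\
15 & $0.99988562$ & $0.99981491$ & $9.074947$ & $9.074953$\\
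16 & $0.99995789$ & $0.99992928$ & $10.074802$ & $10.074883$
\end{tabular}
\caption{The first sixteen entries of the barrier. Here $a_{17}=0.99997139$ and
$a_j=\zeta_ja_{j+1}$. In each row the fourth entry is smaller than the fifth.}
\label{table}
\end{table}

\begin{lemma}\label{certificate}
Let $\zeta_1,\dots,\zeta_{16}$ be as in Table \ref{table}, and let
\[
\zeta_j=1-1.55\cdot10^{-5}\cdot0.37^{\,j-17},\qquad j\ge17 .
\]
Then $(\zeta_j)$ is a barrier of load $\tau=0.999996$.
\end{lemma}

\begin{proof}
The sequence is increasing and tends to $1$ exponentially fast. For every $i\ge17$,
\[
\tau\prod_{m\ge i}\zeta_m\ge0.999996\Big(1-\frac{1.55\cdot10^{-5}}{0.63}\Big)
>0.99997139=:a_{17}.
\]
Define $a_j=\zeta_ja_{j+1}$ for $j=16,\dots,1$, so that
$a_j\le\tau\prod_{m\ge j}\zeta_m$. The last two columns of Table \ref{table} show
that $s(\zeta_j)<a_1+\dots+a_j$ for $j\le16$. This proves \eqref{barrier} for these
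$j$. For $j\ge17$ we have
\[
s(\zeta_j)\le-\ln(1-\zeta_j)\le11.0747+0.995\,(j-17),
\]
while the right side of \eqref{barrier} is at least
\[
10.074883+0.99997\,(j-16)\ge11.0748+0.99997\,(j-17).\qedhere
\]
\end{proof}

\begin{theorem}\label{gap}
The following statements hold:
\begin{enumerate}
\item[(i)] $\theta\le1-4\cdot10^{-6}$.
\item[(ii)] If $\ell\ge25$, $\max\{\ell,2\cdot10^6\}\le r\le\infty$, $L\ge3\ell$ and
$t\ge1-3\cdot10^{-6}$, then the solution of \eqref{DE} does not tend to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows from Theorem \ref{limit} and Lemmas \ref{lower} and
\ref{certificate}. For $\ell\ge25$, the barrier of Lemma \ref{certificate} satisfies
\[
1-\zeta_\ell^{\,\ell}\le\ell(1-\zeta_\ell)\le25\cdot1.55\cdot10^{-5}\cdot0.37^8
<1.4\cdot10^{-7}.
\]
Since $1/r\le5\cdot10^{-7}$, the right side of \eqref{load} is less than
$1-3\cdot10^{-6}$. This proves (ii).
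\end{proof}

\begin{remark}
Running \eqref{rec} from $A_1=S_1=s(z_1)$ with $z_1=1.75\cdot10^{-5}$,
$2.2\cdot10^{-6}$ and $6.5\cdot10^{-7}$ gives values of $\lim_jA_j-1$ near
$3.5\cdot10^{-6}$, $-3.4\cdot10^{-6}$ and $-4.9\cdot10^{-6}$, respectively. This
suggests that $\Theta$ oscillates about $1$ and that
$\theta\approx1-4.9\cdot10^{-6}$. We have not proved a lower bound of this
precision, and these three values are not used in any proof.
\end{remark}

\section{Coupled codes on the erasure channel}

We now translate the results of Section 2 into statements about codes. As in
\cite{KRU}, thresholds are defined by density evolution: the number $M$ of nodes per
position tends to infinity first, and the number of iterations afterwards. We refer
to \cite{RU} for this formalism.

\subsection{The $(\ell,r,L)$ ensemble}

We use the general definition in \cite[Section II-A]{KRU}, with the positions
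relabeled. There are $M$ variable nodes at each position $i\in[1,L]$ and $M\ell/r$
check nodes at each position $j\in[1,L+\ell-1]$. A variable node at position $i$ has
one edge to each of the positions $i,\dots,i+\ell-1$. At each check position the
edges are assigned to the sockets by a uniformly random permutation. Variables outside
$[1,L]$ are regarded as known. The design rate tends to $1-\ell/r$ as $L\to\infty$.
In \cite{KRU} the chain has odd length and $\ell$ is odd, but parity plays no role
here.

Consider the BEC with erasure probability $\eps$. Let $z^n_j$ be the erasure
probability of a message leaving check position $j$ after $n$ iterations. Let
$x^n_{i,j}$ be that of a message from variable position $i$ to check position $j$,
with $x^n_{i,j}=0$ for $i\notin[1,L]$. Then $z^0\equiv1$ and
\begin{equation}\label{code}
x^n_{i,j}=\eps\prod_{\substack{i\le m\le i+\ell-1\\ m\ne j}}z^n_m,\qquad
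z_j^{n+1}=1-\Big(1-\frac1\ell\sum_{i=j-\ell+1}^jx^n_{i,j}\Big)^{r-1}.
\end{equation}
This is \eqref{DE} with $t=\eps r/\ell$. A bit at position $i$ remains erased with
probability $\eps\prod_{m=i}^{i+\ell-1}z^n_m$. If the limit of $z^n$ is positive at
some $j$, then one of the terms of $X^L_j$ is positive in the limit, and so is one of
these probabilities. Hence decoding succeeds exactly when $z^n\to0$.

Let $\eps^{\rm BP}(\ell,r,L)$ be the supremum of the $\eps\in[0,1]$ for which decoding
succeeds. It is non-increasing in $L$, and
\[
\eps^{\rm BP}(\ell,r):=\lim_{L\to\infty}\eps^{\rm BP}(\ell,r,L)
=\min\Big\{1,\frac\ell r\,t_{\ell,r}\Big\}.
\]
Theorems \ref{limit} and \ref{gap} therefore give our main result.

\begin{theorem}\label{KRU}
Let $R\in(0,1)$, and let $\ell,r\to\infty$ with $1-\ell/r\to R$. Then
\[
\eps^{\rm BP}(\ell,r)\longrightarrow\theta\,(1-R),\qquad\text{where}\quad
0<\theta\le1-4\cdot10^{-6}.
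\]
In particular, there is no rate at which the $(\ell,r,L)$ ensemble approaches the
capacity of the BEC under BP decoding as the chain length and then the degrees tend
to infinity.
\end{theorem}

At fixed design rate $R$, the MAP threshold of the uncoupled $(\ell,r)$-regular
ensemble tends to $1-R$ as $\ell\to\infty$ \cite[Section III-A]{KRU}. Its distance
from $\eps^{\rm BP}(\ell,r)$ thus tends to $(1-\theta)(1-R)>0$. So the coupled BP
threshold does not reach the MAP threshold even in the limit of large degrees.

\begin{remark}
The gap does not depend on how the checks at the two ends are treated, for instance on
whether their degrees are reduced randomly or deterministically. If $L\ge5\ell$, the
lower solution of Lemma \ref{lower} can be translated by $\ell$. It is then supported
on check positions in $[\ell,L]$, where \eqref{code} holds for any such termination.
Hence $\limsup\eps^{\rm BP}(\ell,r)\le\theta(1-R)$ in every case.
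\end{remark}

\subsection{Protograph chains}

When $r=k\ell$ for an integer $k\ge2$, one may also require that each check node
receive exactly $k$ edges from each neighboring variable position. This is the
protograph chain that motivates the general definition in \cite{KRU}; see also
\cite{LSCZ,MLC}. Its design rate tends to $1-1/k$. Messages leaving a check now depend
on their destination. For $i\in[1,L]$ and $j\in[i,i+\ell-1]$, density evolution reads
$z^0_{j,i}=1$ and
\begin{equation}\label{proto}
x^n_{i,j}=\eps\prod_{m\ne j}z^n_{m,i},\qquad
z^{n+1}_{j,i}=1-(1-x^n_{i,j})^{k-1}\prod_{i'\ne i}(1-x^n_{i',j})^k,
\end{equation}
where $m$ runs over $[i,i+\ell-1]$ and $i'$ over $[j-\ell+1,j]\cap[1,L]$. Let
$\eps_{\ell,k}$ be the supremum of the $\eps\in[0,1]$ for which these quantities tend
to zero for every $L$.

\begin{theorem}
For every integer $k\ge2$,
\[
\frac{\theta}{k+\theta}\le\liminf_{\ell\to\infty}\eps_{\ell,k}
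\le\limsup_{\ell\to\infty}\eps_{\ell,k}\le\frac{\theta}{k-1}.
\]
In particular, if $k>250000$, then $\limsup_{\ell\to\infty}\eps_{\ell,k}$ is strictly
smaller than the Shannon limit $1/k$.
\end{theorem}

\begin{proof}
Let $0<\eps<1$. Denote by $\underline z^n$ and $\overline z^n$ the solutions of
\eqref{DE} with $r=\infty$ and with loads $(k-1)\eps$ and $k\eps/(1-\eps)$,
respectively. For $0\le x\le\eps$ we have $e^{-x/(1-\eps)}\le1-x\le e^{-x}$. So
\eqref{proto} gives
\[
1-\exp\Big(-(k-1)\sum_{i'}x^n_{i',j}\Big)\le z^{n+1}_{j,i}
\le1-\exp\Big(-\frac{k}{1-\eps}\sum_{i'}x^n_{i',j}\Big),
\]
where the sums include $i'=i$. By induction,
$\underline z^n_j\le z^n_{j,i}\le\overline z^n_j$. It follows that
\[
\frac{t_{\ell,\infty}}{k+t_{\ell,\infty}}\le\eps_{\ell,k}\le\frac{t_{\ell,\infty}}{k-1},
\]
and Theorem \ref{limit} yields the first assertion. If $k>250000$, then
$\theta<1-1/k$ by Theorem \ref{gap}(i), which yields the second.
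\end{proof}

These bounds do not decide whether the protograph variant has a gap to capacity for
small $k$, such as $k=2$.

\subsection{An example from hashing}

Dietzfelbinger and Walzer \cite{DW} introduced fuse hypergraphs for use in retrieval
data structures. The vertices lie in $L+\ell-1$ segments of size $M$. Each of $tML$
edges chooses $\ell$ consecutive segments at random, and one random vertex in each of
them. Peeling repeatedly deletes every edge that contains a vertex of degree one. As
$M\to\infty$, a vertex meets a Poisson number of edges, with mean $t$, from each
admissible starting segment. The survival probabilities in the limiting peeling process
therefore obey \eqref{DE} with $r=\infty$.

The threshold densities computed in \cite{DW} for small $\ell$ are very close to the
orientability thresholds of random $\ell$-uniform hypergraphs, which tend to $1$ as
$\ell\to\infty$. Walzer \cite{Wa} proved that the orientability thresholds are attained
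when the segments are replaced by continuous positions. Theorems \ref{limit} and
\ref{gap} show that they are not attained with segments once $\ell$ is large.

\begin{theorem}
The critical density $t_{\ell,\infty}$ of the limiting peeling process on
$\ell$-uniform fuse hypergraphs tends to $\theta<1$ as $\ell\to\infty$. Moreover,
$t_{\ell,\infty}\le1-3\cdot10^{-6}$ for every $\ell\ge25$.
\end{theorem}

\end{document}
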